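\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\newtheorem*{introsupport}{Theorem~\ref{thm:support}}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nef}{\operatorname{Nef}}

\renewcommand{\aa}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
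\newcommand{\CC}{\mathbf C}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathbf e}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}
\newcommand{\ww}{\mathbf w}
\newcommand{\cH}{\mathcal H}
\renewcommand{\O}{\mathcal O}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\title{A Short Proof of the Nef Bound on Multigraded Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 14M25}

\begin{document}

\begin{abstract}
Bruce, Cranton Heller, and Sayrafi proved that on a smooth projective toric variety the multigraded regularity of a finitely generated faithful module lies in an explicit translate of the nef cone. We give a short, self-contained proof using one Koszul complex and Nakayama's lemma. The argument also replaces faithfulness by a condition on the support, which is necessary and sufficient for modules without irrelevant torsion.
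\end{abstract}

\maketitle

\section{Introduction}

On projective space, Castelnuovo--Mumford regularity is a single integer which controls the generators and syzygies of a graded module. Maclagan and Smith \cite{MS04} extended it to modules $M$ over the total coordinate ring $S$ of a toric variety $X$, which for us will be smooth and projective. Their invariant is a region $\reg M\subseteq\Pic X$, closed under adding elements of the nef cone $\Nef X$. Such a region can have infinitely many corners.

\begin{example}[{\cite[Ex.~1.1]{BCHS22}}]\label{ex:point}
Let $X$ be the Hirzebruch surface $\cH_t$ with $t>0$. Here $S=\K[x_0,x_1,x_2,x_3]$ has variables of degrees $(1,0)$, $(-t,1)$, $(1,0)$, $(0,1)$, the irrelevant ideal is $B=\langle x_0,x_2\rangle\cap\langle x_1,x_3\rangle$, and $\Nef X=\N^2$. The regularity of $S/\langle x_2,x_3\rangle$ is the monoid generated by $(1,0)$ and $(-t,1)$, in which $(-tm,m)$ is minimal for every $m\in\N$.
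\end{example}

The main theorem of Bruce, Cranton Heller, and Sayrafi \cite[Thm.~4.5, Cor.~4.6]{BCHS22} rules out this behavior for faithful modules, those with $\ann M=0$. Our purpose is to give a simpler proof of it.

\begin{intromain}
Let $M$ be a finitely generated graded faithful $S$-module. Then $\reg M$ lies in a translate of $\Nef X$, namely in any translate $\bb+\Nef X$ containing the degrees of the minimal generators of $M$. Consequently the set of minimal elements of $\reg M$ is finite.
\end{intromain}

The idea is to work at a single base point. Say $\bb=0$, and suppose that $\dd\in\reg M$ is not nef, so that $\O(\dd)$ has a base point $p$. Subtracting a nef class from $\dd$ cannot remove this base point. Hence, when an element of $M_\dd$ is written in terms of the generators of $M$, all of its coefficients vanish at $p$. But regularity forces $M_\dd$ to generate $M$ near $p$. By Nakayama's lemma $M$ is zero near $p$, so it is not faithful.

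The only earlier proof we know of is the one in \cite{BCHS22}. It begins, as ours does, with the fact from \cite[Thm.~5.4]{MS04} that $M_\dd$ generates the truncation of $M$ at a regular degree $\dd$. For $M=S$ it concludes at once that $\dd$ is basepoint free \cite[Thm.~3.1]{BCHS22}. For general $M$ it first confines $\reg M$ to the effective cone. It then uses a polyhedral lemma to move the differences between $\dd$ and the degrees of the generators into a common chamber of that cone, constructs special monomials from the chamber, and assembles them into a nonzero element of a Fitting ideal \cite[Prop.~4.1, Lem.~4.4, Lem.~3.4, Prop.~4.2]{BCHS22}.

Proposition~\ref{prop:base-point} below replaces all four of these steps. Its use of Nakayama's lemma is the local counterpart of the Fitting ideal, and choosing the point first removes the need for the other three. We also include a proof of the fact from \cite{MS04}, so the argument for Theorem~\ref{thm:main} assumes no result about multigraded regularity.

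\subsection{Further Consequences}

The authors of \cite{BCHS22} predicted that faithfulness could be relaxed, and asked which modules have regularity inside a translate of $\Nef X$. Because our proof uses only one point of the support at a time, it leads to an answer for modules without $B$-torsion. These include the coordinate rings of all subvarieties of $X$. For a facet $W$ of the real nef cone, let $E_W\subseteq X$ be the union of the curves on which every class in $W$ has degree zero.

\begin{introsupport}
Let $M$ be a finitely generated graded $S$-module, generated in degrees belonging to $\bb+\Nef X$. If $\Supp\widetilde M$ meets every $E_W$, then $\reg M\subseteq\bb+\Nef X$. If $\Supp\widetilde M$ misses some $E_W$ and $H^0_B(M)=0$, then no translate of $\Nef X$ contains $\reg M$.
\end{introsupport}

In \cite{BCHS22} the nef bound was applied to trap $\reg(I^n)$ between two regions moving linearly with $n$. For completeness we derive this as well, in Theorem~\ref{thm:powers}. For ideal sheaves, the limiting shape of the regularity of powers has since been determined by Bruce, Cranton Heller, Sayrafi, and Seceleanu \cite{BCHSS25}, whose outer bound also rests on global generation.

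\subsection*{Outline}

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:faithful} contains the entire proof of Theorem~\ref{thm:main}. Sections~\ref{sec:support} and~\ref{sec:powers}, which are not needed for that proof, treat non-faithful modules and powers of ideals.

\section{Notation and Definitions}\label{sec:notation}

Let $X$ be a smooth projective toric variety of positive dimension over an arbitrary field $\K$, with $\Pic(X)$-graded total coordinate ring $S$ and irrelevant ideal $B$, as in \cite{Cox95}. A graded $S$-module $M$ determines a sheaf $\widetilde M$ on $X$. A prime ideal of $S$ is \emph{relevant} if it does not contain $B$.

Let $\Nef X\subseteq\Pic X$ be the monoid of nef classes and let $\CC=(\cc_1,\dots,\cc_r)$ list its minimal generators. For $\lambda\in\N^r$ put $\lambda\cdot\CC=\sum_j\lambda_j\cc_j$ and $|\lambda|=\sum_j\lambda_j$. The notation $\bb\geq\aa$ means that $\bb-\aa$ is nef. We need two standard properties of nef classes.
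\begin{enumerate}
\item[(N1)] A class $\aa$ is nef if and only if no relevant prime contains $S_\aa$.
\item[(N2)] Every finite subset of $\Pic X$ has an upper bound and a lower bound.
\end{enumerate}
Since $S_\aa=H^0(X,\O(\aa))$, property (N1) says that a line bundle on $X$ is nef exactly when it is basepoint free \cite[Thm.~6.3.12]{CLS11}. Both conditions depend only on the fan, so this holds over any field. For (N2), take a large multiple of an ample class and its negative.

\begin{defn}[{\cite[Def.~1.1]{MS04}}]\label{def:reg}
A graded $S$-module $M$ is \emph{$\dd$-regular} if
\begin{enumerate}
\item $H^i_B(M)_\bb=0$ whenever $i\geq1$ and $\bb\geq\dd-\lambda\cdot\CC$ for some $\lambda\in\N^r$ with $|\lambda|=i-1$, and
\item $H^0_B(M)_\bb=0$ whenever $\bb\geq\dd+\cc_j$ for some $j$.
\end{enumerate}
The set of all such $\dd\in\Pic X$ is denoted $\reg M$.
\end{defn}

Directly from the definition, $\reg M+\Nef X\subseteq\reg M$ and $\reg(M(-\aa))=\aa+\reg M$.

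\section{Regularity of Faithful Modules}\label{sec:faithful}

Regularity enters the proof only through the following lemma, which is due to Maclagan and Smith \cite[Thm.~5.4]{MS04}. We prove it by the familiar Koszul argument for Mumford's theorem (see \cite[\S1.8]{Laz04}), carried out in local cohomology as in \cite[\S7]{MS04} and \cite[\S3]{BC17}.

\begin{lemma}\label{lem:koszul}
If $M$ is $\dd$-regular, then $M_{\dd+\cc}=S_\cc M_\dd$ for every $\cc\in\Nef X$.
\end{lemma}
\begin{proof}
Since $\reg M$ is closed under adding nef classes, by induction we may assume that $\cc$ is one of the $\cc_j$. Let $(K_\bullet,\partial)$ be the Koszul complex of $M$ on a basis of $S_\cc$, so that $K_i$ is a direct sum of copies of $M(-i\cc)$, and put $Q_i=K_i/\partial K_{i+1}$. The homology of $K_\bullet$ is killed by $S_\cc$, so it is $B$-torsion by (N1). Hence $Q_0=H^0_B(Q_0)$, and the surjection $Q_{i+1}\to\partial K_{i+1}$, whose kernel is $H_{i+1}(K_\bullet)$, induces isomorphisms on higher local cohomology. From $0\to\partial K_{i+1}\to K_i\to Q_i\to0$ we therefore get exact sequences
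\begin{equation}\label{eq:koszul}
H^k_B(K_i)\longrightarrow H^k_B(Q_i)\longrightarrow H^{k+1}_B(Q_{i+1})\qquad(i,k\geq0).
\end{equation}
For every $i\geq0$, regularity gives $H^i_B(M)_{\dd-(i-1)\cc}=0$ and so $H^i_B(K_i)_{\dd+\cc}=0$. Thus
\[
M_{\dd+\cc}/S_\cc M_\dd=H^0_B(Q_0)_{\dd+\cc}\hookrightarrow H^1_B(Q_1)_{\dd+\cc}\hookrightarrow H^2_B(Q_2)_{\dd+\cc}\hookrightarrow\cdots,
\]
and all of these vanish because $Q_i=0$ for $i\gg0$.
\end{proof}

We now localize at a base point.

\begin{prop}\label{prop:base-point}
Let $M$ be a graded $S$-module generated by elements $f_1,\dots,f_s$ of nef degrees $\aa_1,\dots,\aa_s$, and let $\dd\in\reg M$. If a relevant prime $P$ contains $S_\dd$, then $M_P=0$.
\end{prop}
\begin{proof}
We have $S_{\dd-\aa_i}S_{\aa_i}\subseteq S_\dd\subseteq P$, while $S_{\aa_i}\not\subseteq P$ by (N1). Since $P$ is prime, $S_{\dd-\aa_i}\subseteq P$ for all $i$, and so
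\[
M_\dd=\sum_i S_{\dd-\aa_i}f_i\subseteq PM.
\]
Use (N2) to choose a nef class $\cc$ with $\aa_i+\cc\geq\dd$ for all $i$, and (N1) to choose $g\in S_\cc\setminus P$. By Lemma~\ref{lem:koszul}, each $gf_i$ lies in $S_{\aa_i+\cc-\dd}M_\dd\subseteq PM$. As $g$ is a unit in $S_P$, this gives $M_P=PM_P$, so $M_P=0$ by Nakayama's lemma.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a finitely generated graded faithful $S$-module. Then $\reg M$ lies in a translate of $\Nef X$, namely in any translate $\bb+\Nef X$ containing the degrees of the minimal generators of $M$. Consequently the set of minimal elements of $\reg M$ is finite.
\end{theorem}
\begin{proof}
Such a $\bb$ exists by (N2), and after twisting $M$ we may take $\bb=0$. Let $\dd\in\reg M$. Since $M$ is finitely generated and faithful, $M_P\neq0$ for every prime $P$. By Proposition~\ref{prop:base-point} no relevant prime contains $S_\dd$, so $\dd$ is nef by (N1).

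Thus $\reg M$ is the image of $\Lambda=\{\lambda\in\N^r:\lambda\cdot\CC\in\reg M\}$. By Dickson's lemma, $\Lambda$ is a finite union of translates of $\N^r$. Hence $\reg M$ is a finite union of sets $\dd_k+\Nef X$, and each of its minimal elements is one of the $\dd_k$.
\end{proof}

\begin{remark}
The closing appeal to Dickson's lemma is the same as in \cite[Lem.~3.2]{BCHS22}, where it is credited to Sawin. The statement in \cite{BCHS22} also assumes $\widetilde M\neq0$, which is automatic for finitely generated faithful modules.
\end{remark}

\section{Regularity of Non-Faithful Modules}\label{sec:support}

In this section we determine how much of the support the preceding argument needs. Because $X$ is smooth, the quotient map $\Spec S\setminus V(B)\to X$ is a torus bundle, and $\widetilde M$ pulls back to the sheaf defined by $M$. Proposition~\ref{prop:base-point} therefore has a geometric form: \emph{if $M$ is finitely generated in nef degrees and $\dd\in\reg M$, then $\O(\dd)$ has no base point on $\Supp\widetilde M$.}

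For the converse we need to produce regular degrees. The next lemma, also due to Maclagan and Smith (cf.\ \cite[Cor.~4.8]{MS04}), reduces this to finitely many vanishing conditions.

\begin{lemma}\label{lem:corners}
A graded $S$-module $M$ with $H^0_B(M)=0$ is $\dd$-regular provided that
\begin{equation}\label{eq:corners}
H^k_B(M)_{\dd-\lambda\cdot\CC}=0\quad\text{for all $k\geq1$ and all $\lambda\in\N^r$ with $|\lambda|=k-1$.}
\end{equation}
\end{lemma}
\begin{proof}
It suffices to show that \eqref{eq:corners} passes from $\dd$ to $\dd+\cc$ for each $\cc=\cc_j$. Keep the notation from the proof of Lemma~\ref{lem:koszul}, noting that \eqref{eq:koszul} did not use regularity. Fix $k$ and $\lambda$ as in \eqref{eq:corners} and put $\aa=\dd+\cc-\lambda\cdot\CC$. For $i\geq1$ the space $H^{k+i-1}_B(K_i)_\aa$ is a sum of copies of $H^{k+i-1}_B(M)_{\dd-\lambda\cdot\CC-(i-1)\cc}=0$. So \eqref{eq:koszul} gives injections $H^k_B(Q_1)_\aa\hookrightarrow H^{k+1}_B(Q_2)_\aa\hookrightarrow\cdots$, and $H^k_B(Q_1)_\aa=0$. The map $Q_1\to K_0=M$ has $B$-torsion kernel and cokernel, so it induces a surjection on $H^k_B$. Hence $H^k_B(M)_\aa=0$.
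\end{proof}

We also use the comparison between local and sheaf cohomology \cite[Prop.~2.3]{EMS00}:
\begin{equation}\label{eq:compare}
H^1_B(M)_\aa\cong\coker\bigl(M_\aa\to H^0(X,\widetilde M(\aa))\bigr),\qquad
H^{i+1}_B(M)_\aa\cong H^i(X,\widetilde M(\aa))\quad(i\geq1).
\end{equation}
Recall that for a facet $W$ of the real nef cone, $E_W$ is the union of the integral closed curves $C\subseteq X$ with $W\cdot C=0$. Fix a linear form $\ell_W$ which vanishes on $W$ and is positive on ample classes. Intersection with any of these curves is then a positive multiple of $\ell_W$.

\begin{theorem}\label{thm:support}
Let $M$ be a finitely generated graded $S$-module, generated in degrees belonging to $\bb+\Nef X$. If $\Supp\widetilde M$ meets every $E_W$, then $\reg M\subseteq\bb+\Nef X$. If $\Supp\widetilde M$ misses some $E_W$ and $H^0_B(M)=0$, then no translate of $\Nef X$ contains $\reg M$.
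\end{theorem}
\begin{proof}
Assume $\bb=0$ and write $Z=\Supp\widetilde M$. If $\dd$ is not nef, then $\ell_W(\dd)<0$ for some $W$. Thus $\O(\dd)$ has negative degree on the curves making up $E_W$, and every point of $E_W$ is a base point. If $Z$ meets $E_W$, Proposition~\ref{prop:base-point} gives $\dd\notin\reg M$. This proves the first claim.

Now suppose that $Z\cap E_W=\emptyset$ and $H^0_B(M)=0$. Pick $\ww\in\Nef X$ in the relative interior of $W$. Since $\ww$ is basepoint free, Stein factorization gives a morphism $\varphi\colon X\to Y$ of projective varieties with $\varphi_*\O_X=\O_Y$ and $\O(\ww)=\varphi^*A$ for an ample line bundle $A$. A curve $C$ is contracted exactly when $\ww\cdot C=0$, or equivalently $W\cdot C=0$. The fibers of $\varphi$ are connected and no contracted curve meets $Z$, so the fibers which meet $Z$ are finite. Hence over a neighborhood of $\varphi(Z)$ the map $\varphi$ is finite, and therefore an isomorphism.

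Let $\ee\in\Pic X$, and choose a surjection $F\to M$ from a finitely generated graded free module. By the previous paragraph, $R^i\varphi_*(\widetilde M(\ee))=0$ for $i>0$ and $\varphi_*(\widetilde F(\ee))\to\varphi_*(\widetilde M(\ee))$ is surjective. Twist by $A^{\otimes m}$ and apply the projection formula and Serre vanishing on $Y$. For $m\gg0$ we find that $\widetilde M(\ee+m\ww)$ has no higher cohomology, and that all of its global sections come from $H^0(X,\widetilde F(\ee+m\ww))=F_{\ee+m\ww}$, hence from $M_{\ee+m\ww}$. By \eqref{eq:compare},
\[
H^k_B(M)_{\ee+m\ww}=0\quad\text{for all $k\geq1$ and $m\gg0$.}
\]

The same holds with $\ee$ replaced by each of the finitely many classes $\ee-\lambda\cdot\CC$ with $\lambda\in\N^r$ and $|\lambda|\leq\dim X$. Since $H^k_B(M)=0$ for $k>\dim X+1$, Lemma~\ref{lem:corners} gives $\ee+m\ww\in\reg M$ for $m\gg0$. As $\ell_W(\ee+m\ww)=\ell_W(\ee)$ and $\ee$ was arbitrary, $\ell_W$ is unbounded below on $\reg M$. It is bounded below on every translate of $\Nef X$, so the second claim follows.
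\end{proof}

\begin{example}
On $\cH_t$ with $t>0$, the two loci $E_W$ are the whole surface, swept out by the fibers of the ruling, and the negative section $V(x_1)$. So for finitely generated $M$ with $H^0_B(M)=0$, the region $\reg M$ lies in a translate of $\N^2$ exactly when $\Supp\widetilde M$ meets $V(x_1)$. This accounts for Example~\ref{ex:point}, as the point $V(x_2,x_3)$ is not on $V(x_1)$.
\end{example}

\begin{remark}
The hypothesis $H^0_B(M)=0$ cannot be dropped from the second claim. On the same surface, $S/\langle x_0,x_2\rangle$ is $B$-torsion and is nonzero in degree $(0,m)$ for all $m\in\N$, so its regular degrees have positive first coordinate. Its direct sum with the module of Example~\ref{ex:point} thus has regularity inside $\N^2$, although the associated sheaf is supported away from $V(x_1)$.
\end{remark}

\section{Regularity of Powers of Ideals}\label{sec:powers}

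We close by recovering \cite[Thm.~5.1]{BCHS22}. The outer bound comes from Theorem~\ref{thm:main}. The proof of the inner bound is not new: it is a condensed form of the Rees ring argument in \cite[\S5]{BCHS22}, which follows Kodiyalam \cite{Kod00}.

\begin{theorem}\label{thm:powers}
Let $I\subseteq S$ be a nonzero graded ideal with minimal generators of degrees $\pp_1,\dots,\pp_s$. There is a class $\aa\in\Pic X$, depending only on $I$, such that
\[
n\qq_1+\aa+\reg S\subseteq\reg(I^n)\subseteq n\qq_2+\Nef X
\]
whenever $n>0$ and $\qq_1\geq\pp_i\geq\qq_2$ for all $i$.
\end{theorem}
\begin{proof}
The module $I^n$ is faithful and is generated in degrees $\geq n\qq_2$, so Theorem~\ref{thm:main} gives the second inclusion.

Grade $R=S[T_1,\dots,T_s]$ by $\Pic(X)\times\Z$, with $\deg T_i=(\pp_i,1)$. The minimal free resolution of the Rees ring $\bigoplus_{n\geq0}I^n$ over $R$ involves finitely many summands $R(-\aa_u,-b_u)$, all with $b_u\geq0$. Use (N2) to choose $\aa$ with $\aa\geq\aa_u-b_u\pp_1$ for all $u$. The part of this resolution in $\Z$-degree $n$ is a finite free resolution $F_\bullet$ of $I^n$ over $S$. Its summands have the form $S(-\ee)$, where $\ee$ is the sum of some $\aa_u$ and $n-b_u$ of the $\pp_i$, with repetition allowed. Hence
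\[
\ee\leq\aa+b_u\pp_1+(n-b_u)\qq_1\leq\aa+n\qq_1.
\]
So if $\dd\in n\qq_1+\aa+\reg S$, then every $F_j$ is $\dd$-regular.

Let $k\geq1$ and $\bb\geq\dd-\lambda\cdot\CC$, where $\lambda\in\N^r$ and $|\lambda|=k-1$. For all $j\geq0$ we also have $\bb\geq\dd-\lambda\cdot\CC-j\cc_1$, so $H^{k+j}_B(F_j)_\bb=0$. Breaking $F_\bullet$ into short exact sequences gives $H^k_B(I^n)_\bb=0$. Finally $H^0_B(I^n)=0$ because $S$ is a domain, so $\dd\in\reg(I^n)$.
\end{proof}

\end{document}
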